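\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\d{{\mathrm d}}
\def\Sw{{\mathcal S}}
\def\A{{\mathcal A}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\J{{\mathcal J}}
\def\N{{\mathcal N}}
\newcommand{\br}[1]{\langle #1\rangle}
\begin{document}

\title{Exact cosmological particle creation in Bose--Einstein condensates\\
with Bogoliubov dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose--Einstein condensate with a time-dependent scattering length
imitates an expanding universe only in the acoustic approximation. The
quartic term in the Bogoliubov dispersion relation distorts the spectrum
of created particles. We show that this distortion can be removed
completely, using no control other than the scattering length. Consider
any smooth, asymptotically static FRW history that is slow enough
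compared with the healing time, or is of small enough amplitude. Then
there is a protocol for which Bogoliubov theory gives exactly the
relativistic occupation numbers and squeezing phases at every wave
number, including those beyond the healing scale. For slow histories the
protocol differs from the usual one by a series of explicit counterterms.
Truncating the series gives any prescribed order of accuracy without
lengthening the ramp, whereas exact agreement is in general impossible
for a ramp of finite duration. As one application, an expansion by any
factor can be driven so that no quasiparticles at all are created above
a chosen wave number.
\end{abstract}

\maketitle

%----------------------------------------------------------------
\section{Introduction --- The problem}
%----------------------------------------------------------------

The creation of particles by an expanding universe is one of the basic
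predictions of quantum field theory in curved spacetime~\cite{Parker,BD}.
Analogue models~\cite{Unruh} bring it into the laboratory, but they come
with their own short-distance physics. One therefore has to ask how
faithfully the laboratory system can reproduce the relativistic
prediction.

Barcel\'o, Liberati and Visser~\cite{BLV} showed that a Bose--Einstein
condensate (BEC) at rest, with a decreasing scattering length, behaves as
an expanding FRW universe. They computed the phonon spectrum for a
particular history and argued that it could be observed. Their spectrum
is an acoustic approximation. It must be cut off at the healing scale,
and they noted that it would be accompanied by quasiparticles outside the
acoustic regime, whose production would have to be kept low.

Experiments of this kind have since been performed~\cite{Hung,Viermann,Sparn},
and the corrections due to dispersion have been studied in detail. They
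have been computed numerically~\cite{Jain}, interpreted through
momentum-dependent ``rainbow'' metrics~\cite{rainbow}, and obtained in
closed form for special ramps~\cite{Martone}. The recent analysis of
Schmidt and Floerchinger~\cite{SF1} follows them through exponential
expansion and power-law contraction. In these works the scattering length
follows a given history and one calculates the resulting spectrum.
As in the trans-Planckian problem of cosmology~\cite{MB,NP}, the
relativistic answer is recovered only approximately, when the scales are
well separated.

In this article we ask whether the history of the scattering length can
be modified so that the dispersive condensate gives the relativistic
answer exactly. A single function of time must then cancel a
momentum-dependent error in all modes at once. We shall prove that this
can be done.

The closest earlier work is Ref.~\cite{SF2}, where the scattering
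analogy of Ref.~\cite{Schmidt} is used to reconstruct an expansion
history from its spectrum. That reconstruction uses the relativistic
mode equation, for which classical inverse scattering is available. With
dispersion one obtains instead an energy-dependent Schr\"odinger equation,
$x''+(E^2+2Eu-v)x=0$. Its inverse theory~\cite{JJ,Kaup75,HM} recovers
\emph{two} potentials from data at \emph{both} signs of $E$. In a
condensate only $E>0$ is physical and $v$ is forced to vanish, so that
theory does not solve our problem. Several of our tools are old. The idea
of cancelling cutoff effects by counterterms is Symanzik's~\cite{Symanzik},
and a related removal of numerical dispersion is described in
Ref.~\cite{Wittsten}. We also use the comparison-equation
method~\cite{MG} and expansions in squared mode functions~\cite{Kaup76}.
To our knowledge the counterterms, and the exact solvability of the
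one-potential problem, are new.

The article is organized as follows. Section~II recalls the mode
equation, and Section~III states the results. Section~IV contains the
proofs: we first collect properties of the mode functions, then cancel
the dispersion order by order, and then cancel it exactly. That section
ends with the obstruction for finite ramps and with the observable
consequences. Section~V summarizes the results and their limitations.

%----------------------------------------------------------------
\section{Phonons in a condensate with tunable interactions}
%----------------------------------------------------------------

Consider a homogeneous condensate at rest, with density $n_c$, atomic
mass $m$ and scattering length $a(t)>0$. In Bogoliubov theory the density
and phase fluctuations obey~\cite{BLV}
\begin{equation}
\partial_t\hat n_1+\frac{n_c}{m}\nabla^2\hat\theta_1=0,\qquad
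\partial_t\hat\theta_1+\frac{mc^2}{n_c}\hat n_1
-\frac{\hbar^2}{4mn_c}\nabla^2\hat n_1=0,\qquad
c^2(t)=\frac{4\pi\hbar^2n_c\,a(t)}{m^2}.
\end{equation}
If the $\hbar^2\nabla^2$ term is dropped, $\hat\theta_1$ is a massless,
minimally coupled field in a flat FRW universe with scale factor
$a_s=(n_c/mc)^{1/2}$, and $\hat n_1$ is its conjugate momentum up to sign.
We shall keep that term.

Choose a reference speed $c_0$ and a time scale $t_0$. Put $s=t/t_0$ and
$\mu(s)=c^2/c_0^2$, so that $\mu$ is proportional to the scattering
length. Measure wave numbers $k$ in units of $1/c_0t_0$. A Fourier mode
$x$ of the density then satisfies
\begin{equation}
x''+\Omega^2x=0,\qquad \Omega(s,k)=k\sqrt{\mu(s)+h^2k^2},\qquad
h=\frac{\hbar}{2mc_0^2t_0}=\frac{t_{\rm heal}}{2t_0}.
\label{mode}
\end{equation}
The healing scale is $k\sim1/h$, and the relativistic theory is $h=0$.

Suppose that $\mu\to\mu_\pm$ as $s\to\pm\infty$, and let $\Omega_\pm(k)$
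be the corresponding frequencies. The solution that behaves as
$e^{-i\Omega_-s}$ in the past behaves in the future as a multiple of
\begin{equation}
e^{-i\Omega_+s}+\zeta\,e^{i\Omega_+s}.
\end{equation}
We write this coefficient as $\zeta[\mu,h](k)$. The initial vacuum evolves
into a two-mode squeezed state that is completely determined by $\zeta$.
Its squeezing phase is given by $\arg\zeta$, and its occupation numbers are
\begin{equation}
n_k=\frac{|\zeta|^2}{1-|\zeta|^2}.
\end{equation}
It is convenient to allow $k<0$, with $\zeta(-k)=\overline{\zeta(k)}$.

%----------------------------------------------------------------
\section{Matching the condensate to a cosmological spacetime}
\label{sec:results}
%----------------------------------------------------------------

Let $\Sw$ be the Schwartz space, and write $\br y=(1+y^2)^{1/2}$. By a
\emph{history} we mean a smooth function $M(s)>0$ with $M'\in\Sw$ and
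limits $M_\pm>0$. It describes the FRW universe $a_s\propto M^{-1/4}$,
and need not be monotonic. By a \emph{protocol} we mean a continuous
function $\mu(s)>0$ that approaches positive limits at an integrable rate.
The usual way to simulate $M$ is to take $\mu=M$. We shall do better by
allowing the two to differ.

\begin{theorem}
Let $M$ be a history, and let $\zeta_*=\zeta[M,0]$ describe its
relativistic final state.
\begin{enumerate}
\item[(a)] There is an $h_0>0$, depending on $M$, such that for every
$0<h\le h_0$ there is a protocol $\mu_h$, with the same limits $M_\pm$,
for which
\begin{equation}
\zeta[\mu_h,h](k)=\zeta_*(k)\qquad\hbox{for all }k.
\label{exact}
\end{equation}
\item[(b)] There are counterterms $\mu_1,\mu_2,\ldots\in\Sw$, obtained from
$M$ by differentiation and quadrature, such that the truncations
$\mu^{(J)}=M+\sum_{j=1}^Jh^{2j}\mu_j$ satisfy, for all $J,\ell\ge0$ and
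small $h$,
\begin{equation}
\sup_s|\mu_h-\mu^{(J)}|\le C_Jh^{2J+2},\qquad
\bigl|\zeta[\mu^{(J)},h](k)-\zeta_*(k)\bigr|
\le C_{J,\ell}\,h^{2J+2}\br k^{-\ell}.
\label{trunc}
\end{equation}
If $M'$ vanishes outside an interval, so does every $\mu_j$.
\item[(c)] Let $h>0$ be arbitrary, and let $M=1+\epsilon M_1$ with
$M_1'\in\Sw$. If $|\epsilon|$ is small enough, depending on $h$ and $M_1$,
there is again a protocol with limits $M_\pm$ that satisfies
(\ref{exact}).
\item[(d)] Suppose that $M_+\ne M_-$ and that the relativistic spectrum
$n_k^*$ extends to a meromorphic function of $k\in\mathbb C$. (This holds
for every history of finite duration, and for the model of
Ref.~\cite{BLV}.) Then for $h>0$ no protocol of finite duration with
limits $M_\pm$ gives $n_k=n_k^*$ on an interval of wave numbers.
\end{enumerate}
\end{theorem}

In laboratory units the first counterterm is the replacement
\begin{equation}
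c^2(t)\;\longrightarrow\;c^2(t)+\frac{\hbar^2}{16m^2}\,
\frac{\d^3}{\d t^3}\left[\frac1{c(t)}\int^t\frac{\d t'}{c(t')}\right].
\label{counter}
\end{equation}
The antiderivative is the one that approaches $t/c(+\infty)$ at late
times. This replacement alone lowers the error from order $h^2$ to order
$h^4$.

%----------------------------------------------------------------
\section{Cancelling the dispersion}
%----------------------------------------------------------------

Let us first describe the mechanism. The final state does not change if
a mode is read with a different clock, provided that the clock ticks
uniformly at early and late times and is suitably synchronized at the
end. Each mode may have its own clock. A clock whose rate differs from
unity by an amount of order $h^2k^2$ generates a $k^4$ term in the mode
equation. Its acceleration also generates a term proportional to $k^2$,
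and this has the form of a change in the scattering length. Repeating the
argument gives the counterterms.

The resulting series need not converge, and it is an expansion in $hk$,
so it cannot by itself give equality beyond the healing scale. We remove
the remaining error by inverting the response of $\zeta$ to small changes
of $\mu$, uniformly over all wave numbers.

%----------------------------------------------------------------
\subsection{Mode functions}
%----------------------------------------------------------------

In this subsection $\mu$ is a history that may depend on
$h\in[0,h_0]$, where $h_0\le1$, with $\mu-M$ a smooth $\Sw$-valued
function of $h$. Constants $C$ are independent of $s$, $k$ and $h$.
``Rapid'' decay means decay faster than every power. Define
\begin{equation}
p=hk,\quad \rho=\sqrt{1+p^2},\quad \omega=k\rho,\quad
\sigma=\frac\Omega\omega=\frac{\sqrt{\mu+p^2}}{\rho},\quad
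\Phi=\int_0^s\Omega\,\d s',\quad w=\frac{k^2}{2\omega}.
\end{equation}
We use $\omega$ in place of $k$ as the spectral variable. Since
$h\omega=p\sqrt{1+p^2}$, all $\omega$-derivatives of $p$ are bounded.
Moreover
\begin{equation}
|w|\le\frac1{2h},\qquad |\partial_\omega w|\le C,\qquad
C^{-1}\le\partial_\omega\Omega=\frac{\mu+2p^2}{(1+2p^2)\,\sigma}\le C.
\label{basic}
\end{equation}

Let $\A$ be the class of functions of $(s,k)$ that are bounded together
with all their $\omega$-derivatives, and for which every derivative
involving $s$ decays rapidly in $s$. The bounds are to be uniform in $k$
and $h$. Let $\A_0$ be the subclass for which all these bounds hold with
an extra factor $\br\omega^{-\ell}$, for every $\ell$. Thus
$\sigma^{\pm1}$ and $\partial_\omega\Omega$ belong to $\A$.

\begin{lemma}\label{L:modes}
Equation~(\ref{mode}) has solutions $U$ and $V$, with
$U\sim\sigma^{-1/2}e^{-i\Phi}$ as $s\to-\infty$ and
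$V\sim\sigma^{-1/2}e^{i\Phi}$ as $s\to+\infty$, such that
\begin{equation}
U=\alpha\bar V+\beta V,\qquad V=\alpha\bar U-\bar\beta U,\qquad
|\alpha|^2-|\beta|^2=1,\qquad \alpha\in\A,\quad\beta\in\A_0.
\label{ab}
\end{equation}
They can be written as
\begin{gather}
U=A_1e^{-i\Phi}+A_2e^{i\Phi},\qquad V=B_1e^{i\Phi}+B_2e^{-i\Phi},
\label{UV}\\
\frac{(V^2)'}{2i\omega}=E_1e^{2i\Phi}+E_2e^{-2i\Phi}+E_0,
\label{E}
\end{gather}
where $A_1,B_1,E_1,E_2\in\A$ and $A_2,B_2,E_0\in\A_0$, and $E_0$ itself
decays rapidly in $s$. Finally,
\begin{equation}
\zeta[\mu,h]=e^{2i\Theta}\frac\beta\alpha,\qquad
\Theta=\int_0^\infty(\Omega-\Omega_+)\,\d s,
\end{equation}
is a smooth $\Sw$-valued function of $h$, and its value at $k=0$ is
$(\sqrt{\mu_+}-\sqrt{\mu_-})/(\sqrt{\mu_+}+\sqrt{\mu_-})$.
\end{lemma}

\begin{proof}
With $\vartheta=\int_0^s\sigma\,\d s'$, the function $\sigma^{1/2}x$
satisfies a Schr\"odinger equation in $\vartheta$, with energy $\omega^2$
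and potential $v=\sigma^{-1/2}\partial_\vartheta^2\sigma^{1/2}$. Treat
$p\in\mathbb R$ for the moment as independent of $\omega$. Since
$\sigma^2=1+(\mu-1)/(1+p^2)$, the potential and all its $p$- and
$h$-derivatives are bounded in $\Sw$.

Put $U=\sigma^{-1/2}\J_-e^{-i\omega\vartheta}$ and
$V=\sigma^{-1/2}\J_+e^{i\omega\vartheta}$. The Jost amplitudes
$\J_\pm$ solve the Volterra equations~\cite{DT}
\begin{equation}
\J_\pm(\vartheta)=1+\int_0^\infty\frac{e^{2i\omega u}-1}{2i\omega}\,
(v\J_\pm)(\vartheta\pm u)\,\d u .
\end{equation}
The $b$th $\omega$-derivative of the kernel is bounded by $2^bu^{b+1}$.
Differentiating in $\vartheta$, $\omega$, $p$ or $h$ gives equations with
the same kernel, whose sources involve lower derivatives only. By
Gronwall's inequality and induction, $\J_\pm-1$ and all its derivatives
decay rapidly as $\vartheta\to\pm\infty$. In the opposite direction they
grow at most polynomially. The bounds are uniform in $\omega$, $p$ and $h$.

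Letting $\vartheta\to+\infty$ in the equation for $\J_-$ gives
\begin{equation}
\alpha=1-\frac1{2i\omega}\int v\J_-\,\d\vartheta,\qquad
\beta=\frac1{2i\omega}\int e^{-2i\omega\vartheta}v\J_-\,\d\vartheta .
\end{equation}
At $\omega=0$ the functions $U$ and $V$ are the constants
$\sigma_-^{-1/2}$ and $\sigma_+^{-1/2}$. Then
$v\J_-=\partial_\vartheta^2\J_-$, so both integrals vanish, for every $p$.
Hence $\alpha$ and $\beta$ are smooth, with bounded derivatives.
Integration by parts shows that $\beta$ and its derivatives decay rapidly
in $\omega$. The Wronskian $U\bar U'-U'\bar U=2i\omega$ gives the rest of
(\ref{ab}). At $\omega=0$ these relations give
$\alpha\pm\beta=(\sigma_+/\sigma_-)^{\pm1/2}$, and hence $\zeta(0)$. Now
set $p=hk$. The $k$- and $h$-derivatives of $\omega$, $p$ and $\Theta$
grow at most polynomially in $k$, so $\zeta$ is smooth in $h$ with values
in $\Sw$.

For $s\le1$ we have $U=Ae^{-i\Phi}$, and for $s\ge-1$ we have
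$V=Be^{i\Phi}$, where $A$ and $B$ obey the bounds of $\A$ on these
half-lines. Equation~(\ref{ab}) and a partition of unity give (\ref{UV}).
Since $A'$ and $B'$ vanish at $\omega=0$ for every $p$, the quotients
$A'/\omega$ and $B'/\omega$ obey the same bounds and decay rapidly in $s$.
Compute $(V^2)'$ on each half-line and use the partition again. This gives
(\ref{E}); the only non-oscillating term is
$-\alpha\bar\beta(|A|^2)'/i\omega$.
\end{proof}

Now perturb $\mu$ to $\mu+f$, with $f$ integrable. Apply variation of
constants, writing the solution as a multiple of $U+z\bar U$. This gives
the Riccati equation
\begin{equation}
z'=iwf\,(U+z\bar U)^2,\qquad z(-\infty)=0.
\label{riccati}
\end{equation}
By (\ref{ab}), the perturbed final state is
\begin{equation}
\zeta[\mu+f,h]=e^{2i\Theta}\,
\frac{\beta+\bar\alpha\,z(\infty)}{\alpha+\bar\beta\,z(\infty)} .
\label{mobius}
\end{equation}
In particular, at fixed $k$ the change in $\zeta$ is $O(\|f\|_1)$.

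%----------------------------------------------------------------
\subsection{Analytical calculations: Cancellation order by order}
\label{sec:orders}
%----------------------------------------------------------------

Put $\lambda=k^2$, and let $y$ solve the relativistic equation
$y''+\lambda My=0$. For any increasing smooth clock $\varphi(s)$, the
function $x=(\varphi')^{-1/2}\,y(\varphi)$ solves $x''+Q_\varphi x=0$, where
\begin{equation}
Q_\varphi=\lambda\,\varphi'^2M(\varphi)+\frac{\varphi'''}{2\varphi'}
-\frac34\left(\frac{\varphi''}{\varphi'}\right)^2 .
\end{equation}
We require $Q_\varphi=\lambda\mu+h^2\lambda^2$ as a formal series in $h^2$,
with
\begin{equation}
\mu=M+\sum_{j\ge1}h^{2j}\mu_j(s),\qquad
\varphi=s+\sum_{j\ge1}h^{2j}P_j,\qquad
P_j=\sum_{l=1}^j\lambda^lP_{j,l}(s).
\end{equation}
At order $h^{2j}$ the requirement is
\begin{equation}
\lambda\,(2MP_j'+M'P_j)+\tfrac12P_j'''+S_j
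=\lambda\mu_j+\delta_{j1}\lambda^2,
\end{equation}
where $S_j$ collects the terms that are at least quadratic in
$P_1,\ldots,P_{j-1}$. It has the form
$S_j=\sum_{l=2}^{j+1}\lambda^lS_{j,l}$. Comparing powers of $\lambda$, and
putting $P_{j,j+1}=0$, we find
\begin{align}
2\sqrt M\,\bigl(\sqrt M\,P_{j,l}\bigr)'
&=\delta_{j1}-S_{j,l+1}-\tfrac12P_{j,l+1}''',
\qquad l=j,j-1,\ldots,1,\label{rec}\\
\mu_j&=\tfrac12P_{j,1}'''.
\end{align}
This system is triangular, and each step is a single quadrature.

We claim that $P_{j,l}''\in\Sw$ at every step. Indeed, an undifferentiated
$P$ occurs in $S_j$ only multiplied by a derivative of $M$. By induction
the right side of (\ref{rec}) therefore has its derivative in $\Sw$, and
integrating gives the claim. Thus $P_{j,l}$ is asymptotically affine and
$\mu_j\in\Sw$. We fix the integration constant so that the asymptote of
$P_{j,l}$ at $+\infty$ passes through the origin. If $M'$ vanishes outside
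an interval, the same induction shows that $P_{j,l}$ is affine on either
side of it, so $\mu_j$ vanishes there. The first step gives
\begin{equation}
P_{1,1}=\frac1{2\sqrt M}\int^s\frac{\d s'}{\sqrt M},\qquad
\mu_1=\frac14\left(\frac1{\sqrt M}\int^s\frac{\d s'}{\sqrt M}\right)''',
\label{mu1}
\end{equation}
which is (\ref{counter}). (Changing the constant adds a multiple of
$(M^{-1/2})'''$. This is the isospectral Harry Dym flow~\cite{Kruskal},
and at this order it affects only the phase of $\zeta$.)

Next we turn the formal series into an estimate. Fix $k\ne0$ and truncate
$\varphi$ at order $h^{2J}$. Taking $s\to\pm\infty$ in the formal identity
shows that its asymptotic slopes equal $\Omega_\pm/(k\sqrt{M_\pm})$ up to
$O(h^{2J+2})$. Make the slopes exact by adding $O(h^{2J+2})$ multiples of
$s\chi_\pm(s)$, where $\chi_\pm$ are smooth steps equal to one near
$\pm\infty$ and zero near $\mp\infty$. For small $h$ the resulting clock is
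increasing.

This clock maps $e^{\pm ik\sqrt{M_-}s}$ in the past to multiples of
$e^{\pm i\Omega_-s}$. Because its future intercept vanishes, it maps
$e^{\pm ik\sqrt{M_+}s}$ to $e^{\pm i\Omega_+s}$ with a common factor. The
equation $x''+Q_\varphi x=0$ therefore has exactly the coefficient
$\zeta_*(k)$. The difference $Q_\varphi-\lambda\mu^{(J)}-h^2\lambda^2$ is a
smooth $\Sw$-valued function of $h$ that vanishes to order $2J+2$. By
(\ref{riccati}) and (\ref{mobius}),
\begin{equation}
\zeta[\mu^{(J)},h](k)-\zeta_*(k)=O(h^{2J+2})
\qquad\hbox{for each fixed }k\ne0.
\end{equation}
By Lemma~\ref{L:modes} the left side is a smooth $\Sw$-valued function of
$h$. We have just shown that its Taylor coefficients at $h=0$ vanish
through order $2J+1$. Taylor's theorem then makes it $O(h^{2J+2})$ in every
Schwartz seminorm. This proves the second estimate in (\ref{trunc}).

By Borel's lemma there is a smooth family $\tilde\mu_h\in M+\Sw$ whose
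Taylor series at $h=0$ is $M+\sum h^{2j}\mu_j$. It is positive for small
$h$. The preceding argument applies to it for every $J$, so
\begin{equation}
\zeta[\tilde\mu_h,h]-\zeta_*=O(h^\ell)\quad\hbox{in }\Sw,
\quad\hbox{for every }\ell.
\label{residual}
\end{equation}

%----------------------------------------------------------------
\subsection{Exact cancellation}
%----------------------------------------------------------------

We now take $\mu=\tilde\mu_h$ as the background, and look for a further
correction $f$. We use the spaces $\X$ and $\Y$ with norms
\begin{equation}
\|f\|_\X=\|\br sf\|_2+\|f'\|_2,\qquad
\|g\|_\Y=\|\br\omega g\|_2+\|\partial_\omega g\|_2,
\end{equation}
where the measures are $\d s$ and $\d\omega$ respectively. The first norm
controls both $\|f\|_1$ and $\|f\|_\infty$. Write $z=iwZ$ in
(\ref{riccati}), so that
\begin{equation}
Z'=f\,(U+z\bar U)^2=fU^2+iwf\,(2|U|^2+z\bar U^2)\,Z,\qquad Z(-\infty)=0.
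\label{Z}
\end{equation}
The response to the correction, and its linear part, are
\begin{equation}
F(f)=Z(+\infty),\qquad Tf=\int fU^2\,\d s .
\end{equation}
Because of (\ref{residual}) we can afford to lose powers of $h$ in all the
estimates except one, namely (\ref{TR}) below.

%----------------------------------------------------------------
\subsubsection{The nonlinear response}
%----------------------------------------------------------------

Call $\Lambda(s,k)$ \emph{admissible} if $|\Lambda|\le C$ and
$\int\sup_k|\partial_s\Lambda|\,\d s\le C$. Members of $\A$ are
admissible, and so are products of admissible functions. At either end,
$\partial_\omega\Phi$ and $\partial^2_\omega\Phi$ are affine in $s$ up to
rapidly decaying terms. Hence $\partial_\omega\Phi/\br s$ is admissible.
By (\ref{basic}), so are $s/\partial_\omega\Phi$ and its
$\omega$-derivative on $|s|\ge1$.

\begin{lemma}\label{L:plancherel}
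If $\Lambda$ is admissible, the map
$f\mapsto\int\Lambda fe^{\pm2i\Phi}\,\d s$ has norm at most $C/h$ from
$L^2(\d s)$ to $L^2(\d\omega)$. The same holds for its adjoint.
\end{lemma}

\begin{proof}
On $s\ge0$ write $\Lambda e^{\pm2i\Phi}=\tilde\Lambda e^{\pm2i\Omega_+s}$.
Since $|\Omega-\Omega_+|\le Ch^{-1}|\mu-\mu_+|$, the function
$h\tilde\Lambda$ is admissible. Insert
$\tilde\Lambda(s)=\tilde\Lambda(0)+\int_0^s\partial_s\tilde\Lambda$ and use
Minkowski's inequality. What remains are Fourier transforms of truncations
of $f$. Plancherel's theorem in the variable $\Omega_+$ bounds them,
because $\d\Omega_+$ is comparable to $\d\omega$. The half-line $s\le0$ is
treated in the same way.
\end{proof}

\begin{lemma}\label{L:nonlinear}
There is a $c_1>0$ such that $F$ is a holomorphic map from the complex ball
$\|f\|_\X<c_1h$ into $\Y$, with $\|F(f)\|_\Y\le Ch^{-1}\|f\|_\X$.
\end{lemma}

\begin{proof}
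As long as $|z|\le1$, equation (\ref{riccati}) gives $|z'|\le C|f|/h$. For
small $c_1$ the solution therefore exists for all $s$, and $z$ is
admissible. For each $k$ the value $F(f)(k)$ is holomorphic in $f$ and
continuous in the $L^1$ norm. It is thus enough to prove the bound for
$f\in C_c^\infty$. The general bound follows by approximation, and a
bounded $\Y$-valued map that is holomorphic at each $k$ is holomorphic.
Below, Gronwall's inequality is applied first on a bounded range of
$\omega$, and its exponent is always at most $Ch^{-1}\|f\|_1\le C$.

\emph{The $L^2$ norm.} By (\ref{UV}),
$U^2=A_1^2e^{-2i\Phi}+O(\br\omega^{-\ell})$. Lemma~\ref{L:plancherel},
equation (\ref{Z}) and Gronwall's inequality give
\begin{equation}
\sup_s\|Z(s)\|_2\le Ch^{-1}\|f\|_\X .
\label{Z2}
\end{equation}

\emph{The weight $\omega$.} Put
$\Xi=\omega Z-(i/2\sigma)fA_1^2e^{-2i\Phi}$. This vanishes at $-\infty$
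and equals $\omega F(f)$ at $+\infty$. It satisfies
\begin{align}
\Xi'={}&iwf\,(2|U|^2+z\bar U^2)\,\Xi
-\frac i2\left(\frac{fA_1^2}\sigma\right)'e^{-2i\Phi}
+\omega f\,\bigl(U^2-A_1^2e^{-2i\Phi}\bigr)\nonumber\\
&-\frac{wf^2A_1^2}{2\sigma}\,(2|U|^2+z\bar U^2)\,e^{-2i\Phi}.
\end{align}
Integrate the three source terms up to any time and take their
$L^2(\d\omega)$ norms. The first is at most $Ch^{-1}\|f\|_\X$, by
Lemma~\ref{L:plancherel}. The second is at most $C\|f\|_1$. In the third,
use $|U|^2=|A_1|^2+O(\br\omega^{-\ell})$ and $|z|\le|Z|/2h$. This bounds
it by
\[
Ch^{-2}\|f^2\|_2+Ch^{-1}\|f\|_2^2+Ch^{-2}\|f\|_2^2\,\sup_s\|Z\|_2
\le Ch^{-1}\|f\|_\X .
\]
Gronwall's inequality now gives $\|\omega F(f)\|_2\le Ch^{-1}\|f\|_\X$.

\emph{The derivative.} Differentiating (\ref{Z}) and solving the resulting
linear equation gives
\begin{equation}
\partial_\omega F=\int f\,{\mathcal E}\,
\Bigl[\partial_\omega(U^2)+2z\,\partial_\omega|U|^2
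+z^2\partial_\omega(\bar U^2)
+2i(\partial_\omega w)\,Z\,\bar U(U+z\bar U)\Bigr]\d s,
\end{equation}
where ${\mathcal E}(s)=\exp\int_s^\infty2iwf\,\bar U(U+z\bar U)\,\d s'$ is
admissible. Insert (\ref{UV}) in the first three terms. Every oscillating
term is $e^{\pm2i\Phi}\br sf$ times an admissible function, so
Lemma~\ref{L:plancherel} applies. Every other term in the integrand is
either $O(|f|\br\omega^{-\ell})$ or $O(h^{-1}|f||Z|)$. With (\ref{Z2})
this completes the bound.
\end{proof}

Cauchy's estimates now show that $T:\X\to\Y$ is bounded, and that the
remainder $\N=F-T$ satisfies
\begin{equation}
\|D\N(f)\|_{\X\to\Y}\le Ch^{-2}\|f\|_\X
\qquad\hbox{for }\|f\|_\X\le c_1h/2 .
\label{DN}
\end{equation}

%----------------------------------------------------------------
\subsubsection{Inverting the linear response}
%----------------------------------------------------------------

Let $q$ be a second wave number and put $\nu=\omega(q)$. We shall show
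that $T$ is almost inverted by
\begin{equation}
(Rg)(s)=\int\frac{\gamma(\nu)\,g(\nu)\,\d\nu}{2i(\nu+i0)}
\Bigl[2\Pi\,(V_q^2)'+\mu'\,V_q^2\Bigr],\qquad
\Pi=\mu+2h^2q^2,\qquad
\gamma=\frac1{2\pi\alpha(q)^2(1+2h^2q^2)} .
\label{R}
\end{equation}
Only physical modes appear in this formula. If
$g(-\nu)=\overline{g(\nu)}$, then $Rg$ is real.

\begin{lemma}\label{L:inverse}
The operator $R:\Y\to\X$ has norm at most $C/h$, and
\begin{equation}
TR=1+K,\qquad \|K\|_{\Y\to\Y}\le Ch .
\label{TR}
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $g\in C_c^\infty$.

\emph{The bound on $R$.} Since $\gamma\Pi\in\A$, equation (\ref{E}) writes
the first part of $Rg$ as a sum of integrals
$\int g\Lambda e^{\pm2i\Phi}\d\nu$ with $\Lambda\in\A$, plus a term that
decays rapidly in $s$. By the adjoint form of Lemma~\ref{L:plancherel},
these integrals have $L^2$ norm at most $Ch^{-1}\|g\|_2$. Their
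$s$-derivatives have norm at most $Ch^{-1}\|\br\nu g\|_2$. For the weight
$s$, on $|s|\ge1$, integrate by parts using
$e^{\pm2i\Phi}=\pm\partial_\nu e^{\pm2i\Phi}/(2i\,\partial_\nu\Phi)$. This
gives the bound $Ch^{-1}\|g\|_\Y$.

The second part of $Rg$ is $\mu'P$, with
$P=\int\gamma gV_q^2\,\d\nu/[2i(\nu+i0)]$. The distribution $1/(\nu+i0)$ is
bounded on $H^1$, so $|P|\le C\br s\|g\|_\Y$. The derivative $P'$ is
estimated in $L^2$ like the first part. Since $\mu'\in\Sw$, the bound on
$R$ follows.

\emph{A Wronskian identity.} Fix $k\ne0$. Write $U=U_k$, $V=V_q$, and
\begin{equation}
W=UV'-U'V,\qquad \Sigma=\mu+h^2(k^2+q^2),\qquad
\Delta=\Omega_k^2-\Omega_q^2=(k^2-q^2)\,\Sigma .
\end{equation}
The mode equation gives $(W^2)'=\Delta\,[U^2(V^2)'-(U^2)'V^2]$. Also
$(\Pi/\Delta)'=h^2\mu'/\Sigma^2$. Therefore
\begin{equation}
U^2\Bigl[2\Pi\,(V^2)'+\mu'V^2\Bigr]
=\frac{\d}{\d s}\left[\Pi\left(\frac{W^2}{\Delta}+U^2V^2\right)\right]
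-h^2\,\frac{\mu'W^2}{\Sigma^2}.
\label{key}
\end{equation}
Integrate over $-L\le s\le L$, insert the result in (\ref{R}), and let
$L\to\infty$. The difference of the two boundary values is regular at
$q=\pm k$. We may therefore give both of them the prescription
$q\to q+i0$ and treat them separately. We may also replace the modes by
their asymptotic plane waves, since the errors and their $\nu$-derivatives
decay rapidly in $L$.

Recall that for a test function $\psi$, as $L\to\infty$,
\[
\int\frac{\psi(y)\,e^{iyL}}{y+i0}\,\d y\to0,\qquad
\int\frac{\psi(y)\,e^{-iyL}}{y+i0}\,\d y\to-2\pi i\,\psi(0).
\]
At $s=L$ every term contains the factor $e^{2i\Omega_+(q)L}$, so this end
contributes nothing. At $s=-L$ we have $U=\sigma_k^{-1/2}e^{-i\Phi_k}$ and
$V=\sigma_q^{-1/2}(\alpha e^{i\Phi_q}-\bar\beta e^{-i\Phi_q})$. The cross
terms proportional to $\alpha\bar\beta$ cancel in $W^2+\Delta U^2V^2$. The
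$\bar\beta^2$ term contains $e^{2i\Omega_-(q)L}$ and again contributes
nothing. The $\alpha^2$ term of the bracket on the right of (\ref{key}) is
\begin{equation}
\frac{2\Pi\,\Omega_q\,\alpha^2}{\sigma_k\sigma_q}\;
\frac{e^{2i(\Phi_q-\Phi_k)}}{\Omega_q-\Omega_k+i0}.
\end{equation}
It has no pole at $q=-k$, and its factor $\Omega_q=\sigma_q\nu$ cancels the
pole at $\nu=0$. Only $q=k$ is left. Including the minus sign from the
lower limit, it contributes
$2\pi\gamma\alpha^2\,\Pi\,g/(\sigma\,\partial_\omega\Omega)$, and by
(\ref{basic}) this equals $g(\omega)$. Thus $TR=1+K$, where
\begin{equation}
(Kg)(\omega)=-h^2\int\frac{\gamma(\nu)\,g(\nu)\,\Gamma(\omega,\nu)}
{2i(\nu+i0)}\,\d\nu,\qquad
\Gamma=\int\frac{\mu'W^2}{\Sigma^2}\,\d s .
\label{K}
\end{equation}

\emph{The bound on $K$.} Write $U=Ae^{-i\Phi_k}$ and $V=Be^{i\Phi_q}$ on
the whole line. Since $A_2,B_2\in\A_0$, every derivative of $A$ and $B$ is
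bounded by a power of $\br s$, uniformly in the wave numbers. Then
\[
W=e^{i(\Phi_q-\Phi_k)}\bigl[AB'-A'B+i(\Omega_k+\Omega_q)AB\bigr].
\]
By (\ref{basic}), $\Omega_q-\Omega_k$ is $\nu-\omega$ times a positive
function that is bounded below and has bounded $s$-derivatives. The factor
$\Sigma^{-2}$ and its derivatives are $O(\rho(q)^{-4})$, and powers of $s$
are absorbed by $\mu'$. Repeated integration by parts in $s$ gives
\begin{equation}
|\partial_\omega^a\partial_\nu^b\Gamma|\le
C_\ell\,\frac{\br\nu^2}{\rho(q)^4}\,\br{\omega-\nu}^{-\ell},
\qquad a,b\in\{0,1\}.
\end{equation}
Split (\ref{K}) smoothly into the regions $|\nu|\le2$ and $|\nu|\ge1$. In
the first region, the bound on $1/(\nu+i0)$ shows that $Kg$ and
$\partial_\omega Kg$ are $O(h^2\|g\|_\Y\br\omega^{-\ell})$. In the second,
use $h|\nu|\le\rho(q)^2$. The kernel and its $\omega$-derivative are then
at most $C_\ell h\br{\omega-\nu}^{-\ell}$. Young's inequality, together
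with $\br\omega\le2\br\nu\br{\omega-\nu}$, gives (\ref{TR}).
\end{proof}

%----------------------------------------------------------------
\subsubsection{Closing the iteration}
%----------------------------------------------------------------

By (\ref{mobius}), the condition $\zeta[\tilde\mu_h+f,h]=\zeta_*$ is
equivalent to $F(f)=g_*$, where
\begin{equation}
g_*=\frac{\alpha\,e^{-2i\Theta}}
{\bar\alpha-\bar\beta\,e^{-2i\Theta}\zeta_*}\;
\frac{\zeta_*-\zeta[\tilde\mu_h,h]}{iw}.
\label{gstar}
\end{equation}
The denominator of the first factor is at least $|\alpha|-|\beta|\ge C^{-1}$
in modulus, so that factor and its $\omega$-derivative are bounded. In the
second factor $1/w=2\rho/k$, and the numerator vanishes at $k=0$ because
the two histories have the same limits. Since $\br\omega\le C\br k^2$,
equation (\ref{residual}) gives $\|g_*\|_\Y=O(h^\ell)$ for every $\ell$.

Put $f=Rg$. The equation becomes
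\begin{equation}
g=g_*-Kg-\N(Rg).
\label{fixed}
\end{equation}
Consider the functions with $g(-\omega)=\overline{g(\omega)}$ and
$\|g\|_\Y\le2\|g_*\|_\Y$. The right side of (\ref{fixed}) preserves the
symmetry. By (\ref{DN}) and Lemma~\ref{L:inverse}, its Lipschitz constant
on this set is at most $Ch+Ch^{-4}\|g_*\|_\Y$, which is below $1/2$ for
small $h$. It therefore maps the set into itself and has a fixed point.

The correction $f=Rg$ is real, continuous and integrable, it tends to zero
at infinity, and $\|f\|_\X=O(h^\ell)$ for every $\ell$. Hence
$\mu_h=\tilde\mu_h+f$ is a positive protocol that satisfies (\ref{exact})
and the first estimate in (\ref{trunc}). This proves (a) and (b).

For (c), fix $h$ and take $\mu=M=1+\epsilon M_1$ itself as the background.
The lemmas hold with $\epsilon$ as the smooth parameter, and with constants
that depend on $h$ but not on $\epsilon$. The kernel (\ref{K}) contains
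$\mu'$, so $\|K\|=O(\epsilon)$. Both $\zeta[M,h]$ and $\zeta[M,0]$ vanish
at $\epsilon=0$, and they agree at $k=0$. Hence the analogue of
(\ref{gstar}) gives $\|g_*\|_\Y=O(\epsilon)$. The map (\ref{fixed}) is
again a contraction for small $\epsilon$, which proves (c).

%----------------------------------------------------------------
\subsection{Ramps of finite duration}
%----------------------------------------------------------------

Suppose that $\mu$ equals $M_-$ before $s_1$ and $M_+$ after $s_2$. Let
$D(k)$ be the matrix that carries $(x,x')$ from $s_1$ to $s_2$. Its entries
are entire in $k$. Expressing the Bogoliubov coefficients through $D$
gives
\begin{equation}
2\,\Omega_+\Omega_-\,(2n_k+1)=\Omega_+^2D_{11}^2
+\Omega_+^2\Omega_-^2D_{12}^2+D_{21}^2+\Omega_-^2D_{22}^2 ,
\label{entire}
\end{equation}
and the right side is entire. At $h=0$ the product $\Omega_+\Omega_-$ is a
polynomial, so the relativistic spectrum of any finite ramp is
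meromorphic.

Now let $h>0$, and suppose that $n_k=n_k^*$ on an interval, with $n_k^*$
meromorphic. Then (\ref{entire}) provides a meromorphic function whose
square is
\[
k^4\,(M_++h^2k^2)(M_-+h^2k^2).
\]
For $M_+\ne M_-$ this polynomial has simple zeros, which is impossible.
This proves (d). The tails of the exact protocol are therefore
unavoidable, although by (b) they can be smaller than any power of $h$.

Equation (\ref{entire}) also gives an independent check of (\ref{mu1}). To
order $k^2$,
\[
D_{11}=1-k^2\!\int_{s_1}^{s_2}\!(s_2-s)\mu\,\d s,\qquad
D_{22}=1-k^2\!\int_{s_1}^{s_2}\!(s-s_1)\mu\,\d s,\qquad
D_{21}=-k^2\!\int_{s_1}^{s_2}\!\mu\,\d s .
\]
For the uncorrected protocol $\mu=M$ one finds
\begin{equation}
n_k-n_k^*=-\frac{h^2k^2}{8}\,\frac{(M_+-M_-)^2}{(M_+M_-)^{3/2}}+O(k^4),
\end{equation}
so its error really is of order $h^2$. The counterterm has
$\int\mu_1\,\d s=0$ and $\int s\mu_1\,\d s=(M_-^{-1}-M_+^{-1})/4$, and it
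cancels this term exactly.

%----------------------------------------------------------------
\subsection{Observable consequences}
%----------------------------------------------------------------

After the ramp, the density structure factor is
\begin{equation}
S(k,s)=\frac{hk^2}{\Omega_+}\left[1+2n_k
+2\sqrt{n_k(1+n_k)}\,\cos\bigl(2\Omega_+s+\arg\zeta\bigr)\right].
\end{equation}
The prefactor and the oscillation frequency are known properties of the
final static condensate. With the protocol $\mu_h$, the offset, amplitude
and phase of the oscillation in brackets all take their relativistic
values. This holds mode by mode, so it applies also to the discrete modes
of a periodic box.

Let us apply the theorem to the model of Ref.~\cite{BLV}. There $a_s^4$
interpolates between $a_{si}^4$ and $a_{sf}^4$ as $\tanh(\eta/\eta_0)$,
with $\d t=(m/n_c)\,a_s^4\,\d\eta$. Take $c_0$ to be the final speed of
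sound, and put $t_0=(m/n_c)\,a_{sf}^4\,\eta_0$. With $b=a_s^2/a_{sf}^2$,
which runs from $b_i$ to $1$, the history is
\begin{equation}
M=b^{-2},\qquad \frac{\d b}{\d s}=\frac{(b^2-b_i^2)(1-b^2)}{(1-b_i^2)\,b^3}.
\end{equation}
Its derivative decays exponentially, so the theorem applies. The first
counterterm is elementary: $\mu_1=\frac14(bI)'''$, where
\begin{equation}
I=\int^sb\,\d s'=-(1-b_i^2)\,b+\frac{b_i^3}2\ln\frac{b-b_i}{b+b_i}
+\frac12\ln\frac{1+b}{1-b}+{\rm const}.
\end{equation}
For $h\le h_0$, the protocol $\mu_h$ makes the condensate produce
\begin{equation}
n_k=\frac{\sinh^2[\pi k(1-b_i)/2]}{\sinh(\pi kb_i)\,\sinh(\pi k)}
\qquad\hbox{for every }k>0 .
\end{equation}
This is the spectrum derived in Ref.~\cite{BLV}, but it now holds without
the acoustic approximation and without a cutoff. The same is true of the
total phonon number obtained by integrating it. For orientation, the
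spectrum plotted there has $b_i=0.1$, $c_0=10$~mm/s, and $t_0\approx2$~ms
in our normalization. In ${}^{85}$Rb this corresponds to
$h\approx2\times10^{-3}$.

One can also start from the desired state rather than from a history. In
conformal time $\tau=\int\sqrt M\,\d s$, write the relativistic mode as
$M^{-1/4}(y_1e^{-ik\tau}+y_2e^{ik\tau})$. Variation of constants gives the
Zakharov--Shabat system
\begin{equation}
\partial_\tau y_1=r\,e^{2ik\tau}y_2,\qquad
\partial_\tau y_2=r\,e^{-2ik\tau}y_1,\qquad
r=\tfrac14\,\partial_\tau\ln M .
\end{equation}
For this system it is known~\cite{BC,FT} that the map from $r$ to the
reflection coefficient $\lim_{\tau\to\infty}y_2/y_1$, with
$y_2(-\infty)=0$, is a bijection from $\Sw$ onto
$\{\zeta\in\Sw:\sup|\zeta|<1\}$. Real $r$ corresponds to
$\zeta(-k)=\overline{\zeta(k)}$. With a suitable origin of $s$, every such
$\zeta$ is therefore $\zeta[M,0]$ for some history $M$. By the theorem, the
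dispersive condensate realizes it exactly for small enough $h$.

In particular, choose $\zeta$ with compact support, and with $\zeta(0)$
corresponding to any desired expansion factor. The resulting protocol
produces that expansion and creates \emph{no} quasiparticles outside the
support. Increasing $t_0$ both reduces $h$ and moves the edge of the
support below any prescribed physical wave number. The contamination by
non-acoustic quasiparticles, anticipated in Ref.~\cite{BLV}, can thus be
made exactly zero.

%----------------------------------------------------------------
\section{Summary and Discussion}
%----------------------------------------------------------------

We have shown that the Bogoliubov dispersion relation need not limit the
accuracy with which a condensate reproduces cosmological particle
creation. For every smooth, asymptotically static FRW history that is slow
enough or weak enough, a suitable time dependence of the scattering length
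gives the relativistic final state exactly, at all wave numbers. For slow
histories the protocol has an explicit expansion in $t_{\rm heal}/t_0$. Its
first term is (\ref{counter}), and each further term gains two powers of
that ratio without lengthening the ramp. For a ramp of finite duration
with a net expansion, agreement to all orders is possible but exact
agreement is not.

The result also bears on the use of condensates as models of
trans-Planckian physics. A relativistic field with history $M$ and a
dispersive field with the nearby history $\mu_h$ have identical occupation
numbers and squeezing phases. These data alone therefore cannot reveal the
dispersion, unless the history is independently known or constrained.

Several limitations should be stated. The theorem is exact within the
linear Bogoliubov theory of a homogeneous condensate with contact
interactions. It does not include phonon interactions, back-reaction or
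the finite range of the atomic potential. We have proved that the
threshold $h_0$ is positive but have not evaluated it, so we do not claim
that any given experiment lies below it. Ramps that are both strong and as
fast as the healing time, such as the fastest ones considered in
Ref.~\cite{BLV}, are not covered. Finally, we have not shown that the exact
protocol is unique. The identity $TR=1+K$, with $K$ given by (\ref{K}),
holds for every history at every speed, and it offers a starting point for
both the threshold and the fast regime.

\end{document}
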